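# A short proof of multidimensional multiple recurrence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary, self-contained proof of the Furstenberg–Katznelson multiple recurrence theorem. We show that some probability distribution on words gives small mass to every set without a combinatorial line. Because the distribution is ours to choose, each of the two main steps of the Polymath argument can be replaced by a pair of linear inequalities whose error terms cancel. The multidimensional Szemerédi theorem and the density Hales–Jewett theorem follow in a few lines each.

## 1. Introduction

We prove the following theorem.

**Theorem A.** *For every $d\ge1$ and $\alpha>0$ there are $\gamma>0$ and $N_0$ with the following property. If $T_1,\dots,T_d$ are commuting measure-preserving transformations of a probability space $(X,\Sigma,\mu)$ and $\mu(A)\ge\alpha$, then*
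$$\frac1N\sum_{n=1}^N\mu\big(T_1^{-n}A\cap\dots\cap T_d^{-n}A\big)\ge\gamma\qquad\text{for all }N\ge N_0 .$$

In particular the lower limit of these averages is positive whenever $\mu(A)>0$. This is the theorem of Furstenberg and Katznelson [FK78], and the main theorem of Austin's paper [Au].

### Previous proofs

There are three established routes.

- **Ergodic structure theory.** The original proof [FK78] uses towers of factors. Austin [Au] instead uses convergence of nonconventional averages, inverse limits of extensions, and an infinitary removal lemma.
- **Hypergraph removal.** The removal lemma is due to Gowers [Go] and to Nagle, Rödl, Schacht and Skokan [NRS, RS]. Shorter proofs were given by Tao [T06, T07] and by Elek and Szegedy [ES]. These proofs use hypergraph regularity and counting, or their analogues in a limit probability space.
- **The density Hales–Jewett theorem.** This stronger result is due to Furstenberg and Katznelson [FK91]. Polymath [Po] gave the first elementary proof, which Dodos, Kanellopoulos and Tyros [DKT] simplified. A recent preprint of Shelah [S26] announces primitive recursive bounds, by an argument using Ramsey's theorem for hypergraphs.

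The simplest elementary proof I know is that of [DKT], and I take it as the benchmark.

### What is new

Write $[k]=\{1,\dots,k\}$. We deduce Theorem A from the following statement, whose terms are defined in Section 2.

**Theorem B.** *For every $k\ge1$ and $\varepsilon>0$ there are $n\ge1$ and a random word $\mathbf x\in[k]^n$ such that $\mathbb P(\mathbf x\in A)\le\varepsilon$ for every line-free set $A\subseteq[k]^n$.*

The density Hales–Jewett theorem says that $\mathbf x$ can be taken uniform, so both theorems are known. The contribution is a direct proof of Theorem B that optimizes over *all* distributions of $\mathbf x$. In each of its two main steps, failure would allow us to mix near-optimal distributions into one that beats the optimum.

The table compares the two proofs, using the numbering of the arXiv version of [DKT].

| Ingredient of [DKT] | Here |
|---|---|
| Subspaces from lines (Proposition 3) | The same short argument (Lemma 1) |
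| Graham–Rothschild theorem (Proposition 2, quoted there) | Not needed |
| Uniformization of sections (Lemma 4, Corollary 5) | Not needed |
| Greedy tiling by subspaces (Lemma 12, Corollary 13) | Two inequalities (Section 3) |
| Finding many lines, then a correlation (Lemmas 7, 8, 10, Corollary 11) | Two inequalities (Section 4) |
| Iterated density increment (Proposition 6) | An infimum (Lemma 2) |

No outside theorem is used, and all probability spaces in the proof of Theorem B are finite. We make no claim about bounds.

Several ideas are borrowed. The induction on the alphabet, the sets $D_i$ in Section 4, and the splitting of the complement of their intersection come from [Po], which builds on Ajtai and Szemerédi [AS]. So does the observation that the sets $Y_j$ in Section 3 are insensitive. Insensitivity goes back to Shelah [S88]. Lemma 1 is a standard argument from [FK91], and the averaging in Section 5 is in the style of Varnavides [Va].

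## 2. Definitions and two short lemmas

Elements of the *cube* $[k]^n$, $n\ge 1$, are *words*. Juxtaposition denotes concatenation. Bold letters denote random words, which have a fixed length and an arbitrary distribution.

Take a string of length $n$ in the letters $1,\dots,k$ and variables $v_1,\dots,v_m$, in which every variable occurs. Substituting letters for the variables defines a map $V:[k]^m\to[k]^n$, called an *embedding*. Its image is an *$m$-dimensional subspace*, or a *line* if $m=1$. A set is *line-free* if it contains no line. The same string also defines an embedding $[k+1]^m\to[k+1]^n$, which we again call $V$.

Compositions of embeddings are embeddings, so the preimage of a line-free set under an embedding is line-free. Adding a fixed prefix and suffix to a word is an embedding.

We prove Theorem B by induction on $k$. For $k=1$ only the empty set is line-free, so the theorem is trivial. **From here to the end of Section 4, we assume Theorem B for $k$ and prove it for $k+1$.**

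**Lemma 1.** *For all $m\ge1$ and $\varepsilon>0$ there is a random word $\mathbf x$, in some cube $[k]^M$, such that every $B\subseteq[k]^M$ satisfies*
$$\mathbb P(\mathbf x\in B)\le\varepsilon+\#\{\text{embeddings }[k]^m\to[k]^M\text{ with image in }B\}.\tag{1}$$

*Proof.* Inequality (1) says exactly that $\mathbb P(\mathbf x\in B)\le\varepsilon$ when $B$ contains no $m$-dimensional subspace. For $m=1$ this is Theorem B for $k$.

To pass from $m$ to $m+1$, take $\mathbf x$ for the parameters $(1,\varepsilon/2)$, and let $\ell_1,\dots,\ell_L$ be the lines of its cube. Take an independent $\mathbf y$ for $(m,\varepsilon/(2L))$. If $B$ contains no $(m+1)$-dimensional subspace, then $B_j=\{b: ab\in B\text{ for all }a\in\ell_j\}$ contains no $m$-dimensional subspace. Conditioning on $\mathbf y$ gives
$$\mathbb P(\mathbf x\mathbf y\in B)\le\varepsilon/2+\sum_j\mathbb P(\mathbf y\in B_j)\le\varepsilon.\qquad\square$$

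A *class* $\mathcal F$ is a collection of functions $[k+1]^n\to(-\infty,1]$, at least one for each $n\ge1$, that is closed under composition $f\mapsto f\circ V$ with embeddings over $[k+1]$. Its *value* is
$$\operatorname{val}(\mathcal F)=\inf_{\mathbf z}\ \sup_{f\in\mathcal F}\ \mathbb E f(\mathbf z).$$
Here $\mathbf z$ ranges over random words over $[k+1]$ of all lengths, and $f$ ranges over the members of $\mathcal F$ defined on the cube of $\mathbf z$. The indicator functions of line-free sets form a class. Our goal is to show that its value is $0$.

**Lemma 2 (mixing).** *Let $\mathcal G$ be a class of value $s$, let $c>0$ and $L\ge1$, and let $\mathbf z_0,\dots,\mathbf z_L$ be random words in one cube. Suppose that for each $g\in\mathcal G$ on this cube there are numbers $p_1,\dots,p_L$ with*
$$\mathbb E g(\mathbf z_0)\le \frac s2+\sum_{j=1}^Lp_j,\tag{I}$$
$$\mathbb E g(\mathbf z_j)\le s+\eta-c\,p_j\qquad(1\le j\le L).\tag{II}$$
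*Then $\eta\ge cs/(2L)$.*

*Proof.* Let the law of $\mathbf z$ be the mixture of the laws of $\mathbf z_0,\dots,\mathbf z_L$ with weights proportional to $c,1,\dots,1$. The $p_j$ cancel, so $(c+L)\,\mathbb E g(\mathbf z)\le cs/2+L(s+\eta)$ for every $g$. By the definition of $s$, it follows that $(c+L)s\le cs/2+L(s+\eta)$. $\square$

## 3. Restricting to an insensitive set

Write $*$ for the letter $k+1$. For a word $z$ over $[k+1]$ and a letter $i$, let $z^i$ be the result of replacing every $*$ in $z$ by $i$. In particular $z^*=z$.

For $i\in[k]$, a set $D\subseteq[k+1]^n$ is *$i$-insensitive* if membership of $z$ in $D$ depends only on $z^i$. Complements and intersections of $i$-insensitive sets are $i$-insensitive. So are their preimages under embeddings, because $V(a)^i$ depends only on $a^i$.

**Lemma 3.** *Let $i\in[k]$, and let $\mathcal F$ be a class of value at most $0$. Then the class of all products $f1_D$, with $f\in\mathcal F$ and $D$ an $i$-insensitive subset of the domain of $f$, has value at most $0$.*

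*Proof.* Fix $c>0$. Let $\mathcal G$ be the class of functions $(f-2c)1_D$ with $f$ and $D$ as above, and let $s=\operatorname{val}(\mathcal G)$. Since $f1_D\le(f-2c)1_D+2c$ and $c$ is arbitrary, it suffices to show that $s\le0$.

Suppose that $s>0$. Make the following choices in order, taking the three random words independent.

1. Choose $\mathbf u\in[k+1]^m$ with $\mathbb E f(\mathbf u)\le c$ for all $f\in\mathcal F$.
2. Choose $\mathbf x\in[k]^M$ by Lemma 1 for $(m,s/2)$. List the embeddings $[k]^m\to[k]^M$ as $V_1,\dots,V_L$.
3. Fix $0<\eta<cs/(2L)$, and choose $\mathbf y\in[k+1]^n$ with $\mathbb E g(\mathbf y)\le s+\eta$ for all $g\in\mathcal G$.

Put $\mathbf z_0=\mathbf x\mathbf y$ and $\mathbf z_j=V_j(\mathbf u)\mathbf y$. Given $g=(f-2c)1_D$ on $[k+1]^{M+n}$, define
$$Y_j=\{b\in[k+1]^n:\ V_j(a)b\in D\text{ for all }a\in[k+1]^m\},\qquad p_j=\mathbb P(\mathbf y\in Y_j).$$

*Inequality (I).* Since $D$ is $i$-insensitive, $V_j(a)b\in D$ if and only if $V_j(a^i)b\in D$. Hence $b\in Y_j$ exactly when the section $\{t\in[k]^M:tb\in D\}$ contains $V_j([k]^m)$. Apply (1) to this section and average over $b=\mathbf y$. As $g\le1_D$, we get
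$$\mathbb E g(\mathbf z_0)\le\mathbb P(\mathbf x\mathbf y\in D)\le\frac s2+\sum_jp_j .$$

*Inequality (II).* The set $Y_j$ is an intersection of preimages of $D$ under embeddings, so it is $i$-insensitive. Therefore, for each fixed $a$, the function $b\mapsto g(V_j(a)b)\,1_{Y_j^c}(b)$ belongs to $\mathcal G$. By the choice of $\mathbf y$,
$$\mathbb E\big[g(\mathbf z_j)\,1_{Y_j^c}(\mathbf y)\big]\le s+\eta .$$
For each fixed $b\in Y_j$, the choice of $\mathbf u$ gives $\mathbb E g(V_j(\mathbf u)b)=\mathbb E f(V_j(\mathbf u)b)-2c\le-c$. Thus
$$\mathbb E\big[g(\mathbf z_j)\,1_{Y_j}(\mathbf y)\big]\le-c\,p_j .$$
Adding the last two displays gives (II).

Lemma 2 now contradicts the choice of $\eta$. $\square$

## 4. Proof of Theorem B

Let $\delta\ge 0$ be the value of the class of indicators of line-free sets over $[k+1]$. Suppose that $\delta>0$.

The functions $1_A-\delta$, with $A$ line-free, form a class of value $0$. Apply Lemma 3 once for each $i\in[k]$. It follows that the class $\mathcal H$ of functions
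$$(1_A-\delta)\,1_{D_1\cap\dots\cap D_k}\qquad(A\text{ line-free, each }D_i\text{ being }i\text{-insensitive})$$
has value at most $0$. Make the following choices in order, taking all the random words independent.

1. Choose $\mathbf x\in[k]^M$ by Lemma 1 for $(1,\delta/2)$. List the words of $[k+1]^M$ that contain $*$ as $w_1,\dots,w_L$. The embeddings $[k]\to[k]^M$ are the maps $i\mapsto w_j^i$.
2. Fix $0<\eta<\delta^2/(2L)$. Let $\mathbf y_1,\dots,\mathbf y_M$ be copies of a random word $\mathbf y\in[k+1]^n$ with $\mathbb E h(\mathbf y)\le\eta/k$ for all $h\in\mathcal H$.

For $a=a_1\cdots a_M\in[k+1]^M$ define the random word
$$Z(a)=a\,\mathbf y_1^{a_1}\mathbf y_2^{a_2}\cdots\mathbf y_M^{a_M}.$$
Block by block, one sees that $Z(a)^i=Z(a^i)$ for $i\in[k]$. Put $\mathbf z_0=Z(\mathbf x)$ and $\mathbf z_j=Z(w_j)$. Given a line-free set $A\subseteq[k+1]^{M+Mn}$, define
$$D_i=\{z:z^i\in A\},\qquad D=D_1\cap\dots\cap D_k,\qquad p_j=\mathbb P(\mathbf z_j\in D).$$
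Each $D_i$ is $i$-insensitive. We verify (I) and (II) for $g=1_A$ and $s=c=\delta$.

*Inequality (I).* Fix $\mathbf y_1,\dots,\mathbf y_M$. The set $\{a\in[k]^M:Z(a)\in A\}$ contains the line $\{w_j^1,\dots,w_j^k\}$ exactly when $Z(w_j)\in D$. Apply (1) to this set and average to get
$$\mathbb P(\mathbf z_0\in A)\le\frac\delta2+\sum_jp_j .$$

*Inequality (II).* If a word $z$ contains $*$, then $\{z^1,\dots,z^k,z\}$ is a line over $[k+1]$, so $z\notin A\cap D$. For such $z$,
$$1_A(z)-\delta+\delta1_D(z)=(1_A(z)-\delta)\,1_{D^c}(z)=\sum_{i=1}^kh_i(z),\tag{2}$$
where $h_i=(1_A-\delta)\,1_{D_1\cap\dots\cap D_{i-1}\cap D_i^c}$ belongs to $\mathcal H$.

The word $w_j$ has a $*$, say in position $r$. Hence $\mathbf z_j$ contains $*$, and it also contains $\mathbf y_r$ unchanged as a block. Conditionally on the other $\mathbf y$'s, the word $\mathbf z_j$ is $\mathbf y_r$ with a fixed prefix and suffix. Since $\mathcal H$ is a class, $\mathbb E h_i(\mathbf z_j)\le\eta/k$ for each $i$. Taking expectations in (2) at $z=\mathbf z_j$ gives
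$$\mathbb P(\mathbf z_j\in A)\le\delta+\eta-\delta p_j .$$

Lemma 2 now contradicts the choice of $\eta$. Hence $\delta=0$, which is Theorem B for $k+1$. $\square$

## 5. Proof of Theorem A

Take $\mathbf x\in[d]^M$ from Theorem B with $k=d$ and $\varepsilon=\alpha/2$. List the embeddings $[d]\to[d]^M$ as $V_1,\dots,V_L$. Let $S_j\subseteq[M]$ be the nonempty set of positions of the variable in a string defining $V_j$. The numbers $M$ and $L$ depend only on $d$ and $\alpha$. Write
$$\varphi(n)=\mu(T_1^{-n}A\cap\dots\cap T_d^{-n}A).$$

Fix positive integers $t_1,\dots,t_M$, and put $n_j=\sum_{r\in S_j}t_r$. For $a\in[d]^M$ and $\omega\in X$, let
$$U_a=T_{a_1}^{t_1}\cdots T_{a_M}^{t_M},\qquad B_\omega=\{a\in[d]^M:U_a\omega\in A\}.$$
By commutativity, $U_{V_j(i)}=T_i^{n_j}R_j$, where $R_j$ is measure-preserving and does not depend on $i$. So the set of $\omega$ for which $B_\omega$ contains the line $V_j([d])$ has measure $\varphi(n_j)$. Each $U_a$ preserves $\mu$, so the choice of $\mathbf x$ gives
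$$\alpha\le\mu(A)=\int_X\mathbb P(\mathbf x\in B_\omega)\,d\mu(\omega)\le\frac\alpha2+\sum_{j=1}^L\varphi(n_j).\tag{3}$$

Now let $N\ge M$ and $K=\lfloor N/M\rfloor\ge N/(2M)$. Choose $t_1,\dots,t_M$ independently and uniformly from $[K]$. Each $n_j$ lies in $[N]$. It takes any given value with probability at most $1/K$, as one sees by fixing all but one of its summands. Averaging (3) gives $\alpha/2\le (L/K)\sum_{n=1}^N\varphi(n)$. Therefore
$$\frac1N\sum_{n=1}^N\varphi(n)\ge\frac{\alpha}{4LM}\qquad\text{for all }N\ge M.\qquad\square$$

## 6. Two consequences

The proof of Theorem A is complete. The two standard combinatorial theorems follow quickly.

**Multidimensional Szemerédi theorem.** *Let $v_1,\dots,v_d\in\mathbb Z^r$ and $\alpha>0$. If $Q$ is large enough, then every $E\subseteq[Q]^r$ with $|E|\ge\alpha Q^r$ contains $\{x+nv_1,\dots,x+nv_d\}$ for some $x\in\mathbb Z^r$ and $n\ge1$.*

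*Proof.* Apply Theorem A to the translations by $v_i$ on $(\mathbb Z/Q\mathbb Z)^r$. For some $n\in[N_0]$, at least $\gamma Q^r$ points $x\in[Q]^r$ have every $x+nv_i$ in $E$ modulo $Q$. Only $O(Q^{r-1})$ points $x\in[Q]^r$ have some $x+nv_i$ outside $[Q]^r$. $\square$

**Density Hales–Jewett theorem.** *For fixed $k$, the largest line-free subset of $[k]^n$ has size $o(k^n)$.*

*Proof.* Given $\varepsilon>0$, let $\rho$ be the law on $[k]^m$ of the random word from Theorem B. Let $n\ge m$, and let $A\subseteq[k]^n$ be line-free. Take $\mathbf z$ uniform in $[k]^n$, and let $\mathbf b_1,\dots,\mathbf b_R$ be $R=\lfloor n/m\rfloor$ disjoint blocks of $\mathbf z$ of length $m$.

The variables $\psi_r=k^m\rho(\mathbf b_r)$ are independent, with mean $1$ and variance at most $k^m$. Fixing the coordinates outside the $r$th block shows that $\mathbb E[1_A(\mathbf z)\psi_r]\le\varepsilon$. Hence
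$$\frac{|A|}{k^n}\le\varepsilon+\mathbb E\Big|1-\frac1R\sum_{r=1}^R\psi_r\Big|\le\varepsilon+\sqrt{k^m/R}.$$
Let $n\to\infty$ and then $\varepsilon\to0$. $\square$
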